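\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title[Counting cycles in real Ginibre ensembles]{Counting cycles in real
Ginibre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formulae of Akemann, Phillips and Sommers
for the mean product of two characteristic polynomials in the elliptic and in
the chiral real Ginibre ensemble. Both are instances of one identity for a
random matrix on a graph, which follows from the permutation expansion of the
determinant once each two-cycle is centred. The Hermite and Laguerre
polynomials enter by counting matchings in the complete and in the complete
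bipartite graph. The proof covers all matrix sizes and all values of the
asymmetry parameters. It needs no Grassmann variables, auxiliary integrals or
generating functions, and it uses the Gaussian law only through independence
and moments of order at most four.
\end{abstract}

\section{Introduction}\label{intro}

The eigenvalues of real Gaussian matrices without symmetry \cite{Ginibre} have
Pfaffian correlation functions, built from an antisymmetric kernel. Up to a
simple factor this kernel is the mean product of two characteristic
polynomials. Akemann, Phillips and Sommers \cite{APS} evaluated this mean as a
double sum over Hermite polynomials for the elliptic real Ginibre ensemble,
and as a double sum over Laguerre polynomials for a chiral two-matrix model.
The chiral formula went into the solution of that model \cite{APS2} and into
the construction of its skew-orthogonal polynomials \cite{AKP}.

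In \cite{APS} the two ensembles are treated separately, by Grassmann
integration. The elliptic case takes four Hubbard--Stratonovich variables and
the chiral case six, which are then removed by binomial expansions and
integral representations of the polynomials. The elliptic kernel can also be
obtained from the joint eigenvalue density \cite{FN}. For longer products at
maximal asymmetry there are duality formulae, see \cite{TZ,SS,Forrester}. In
the symmetric limits K\"osters \cite{Kosters} found generating functions from
systems of recursions. Beck, Lv and Potechin \cite{BLP} obtained a generating
function for Wigner matrices by classifying the components of two superimposed
permutations. Continued to a negative variance of the imaginary parts, and
expanded with Mehler's formula, it also gives the elliptic result.

Here we prove both formulae at once, by expanding the determinant in such a
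way that two terms are correlated only if they consist of the same cycles, up
to direction. The tools are not ours. Godsil and Gutman \cite{GG} identified
the matching polynomial of a graph as a mean characteristic polynomial, and
the expansion of a characteristic polynomial over disjoint cycles with
matching polynomials as coefficients belongs to the same theory. For Hermite
and Laguerre polynomials as matching polynomials see \cite{HL}, and for the
mean of one determinant in Wigner and chiral ensembles see \cite{FG}. Centring
independent factors to make them orthogonal is Hoeffding's device
\cite{Hoeffding}, and reversal of cycles is used for second moments of
symmetric determinants in \cite{TV,GW}. Closest to our method is the work of
Koehler and Leung \cite{KL}, who compute second moments for
$\alpha$-determinants of Wigner matrices from an orthogonal expansion over
families of cycles, with a two-term weight for the long cycles as below. Our
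observation is that in both ensembles of \cite{APS} a cycle of {\it any}
length $\ell$ has the weight $s^\ell+t^\ell$, with two constants $s$ and $t$.
This leads to the identity (\ref{main}), from which the double sums can be
read off term by term.

Section \ref{role} defines the ensembles and proves this identity. In sections
\ref{ell} and \ref{chi} we specialise it to obtain the results of \cite{APS},
namely the averages (\ref{Ffinal}) and (\ref{Fchfinal}), the kernels
(\ref{Kfinal}) and (\ref{Kchfinal}), and their forms at maximal asymmetry.
Section \ref{concs} contains some closing remarks.

\section{The r\^ole of cycles and matchings in the average}\label{role}

The elliptic ensemble consists of the real $N\times N$ matrices $J=S+vA$, with
$S$ symmetric and $A$ antisymmetric, and with probability density proportional
to
\be
\label{ellw}
\fl\exp\left[-\frac{\Tr(SS^T+AA^T)}{2(1+\tau)}\right],\qquad
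v^2=\frac{1-\tau}{1+\tau}\ ,\qquad \tau\in[0,1]\ .
\ee
In the chiral ensemble $A$ and $B$ are real $N\times(N+\nu)$ matrices,
$\nu\geq0$, whose elements are independent centred Gaussians of variance
$1/n$, and
\be
\label{Mdef}
M=\left(\begin{array}{cc}0&A+\mu B\\ A^T-\mu B^T&0\end{array}\right),
\qquad \mu\in[0,1]\ .
\ee
For $\la,\ga\in\mathbb{C}$ the averages and kernels to be computed are
\bea
\fl{\cal F}_N(\la,\ga;\tau)=\langle\det[\la-J]\det[\ga-J^T]\rangle\ ,
\qquad {\cal K}_N=(\la-\ga)\,{\cal F}_N\ ,\label{Fdef}\\
\fl{\cal F}^{ch}_N(\la,\ga;\mu)=\langle\det[\la-M]\det[\ga-M^T]\rangle\ ,
\qquad {\cal K}^{ch}_N=(\la^2-\ga^2)\,{\cal F}^{ch}_N\ .\label{Fchdef}
\eea
The transposes do not change the determinants and will be dropped.

To cover both cases, take a finite graph with vertex set $V$, in which loops
$\{i,i\}$ are allowed as edges. Let $X$ be a real random matrix indexed by
$V$, with $X_{ij}=0$ unless $\{i,j\}$ is an edge. We assume that all elements
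have mean zero, that the pairs $(X_{ij},X_{ji})$ belonging to different edges
are independent, and that
\be
\label{mom}
\fl\langle X_{ii}^2\rangle=s+t\ ,\qquad
\langle X_{ij}^2\rangle=s\ ,\qquad
\langle X_{ij}X_{ji}\rangle=t\ ,\qquad
\langle X_{ij}^2X_{ji}^2\rangle=s^2+2t^2
\ee
for every loop $\{i,i\}$ and every edge $\{i,j\}$ with $i\neq j$. For a
Gaussian matrix the last condition follows from the preceding two by Wick's
rule.

For $U\subseteq V$ let ${\cal S}(U)$ be the set of permutations $\sigma$ of
$U$ such that $\{i,\sigma(i)\}$ is an edge for all $i\in U$. We say that
$\sigma$ {\it uses} these edges, and we write $\pi(U)=|{\cal S}(U)|$, with
$\pi(\emptyset)=1$. A {\it matching} in $W\subseteq V$ is a set $m$ of
pairwise disjoint edges inside $W$, none of them a loop, and the matching
polynomial is
\be
\label{match}
p_W(\la)=\sum_{m}(-t)^{|m|}\la^{|W|-2|m|}\ .
\ee
The empty matching is included, and $0^0=1$ throughout.

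We first expand a single determinant. For a cycle $c=(i_1\,i_2\ldots i_\ell)$
of length $|c|=\ell\geq1$ put $X_c=X_{i_1i_2}X_{i_2i_3}\cdots X_{i_\ell i_1}$.
Since $c$ has sign $(-1)^{\ell-1}$, the expansion in principal minors of $-X$
reads
\be
\label{leibniz}
\det[\la-X]=\sum_{U\subseteq V}\la^{|V\setminus U|}
\sum_{\sigma\in{\cal S}(U)}\ \prod_{c\in\sigma}(-X_c)\ ,
\ee
the product being over the cycles of $\sigma$. Define $Y_c=X_c-t$ if $|c|=2$,
and $Y_c=X_c$ otherwise. Substitute $-X_c=-Y_c-t$ for each two-cycle and
multiply out. The two-cycles that contribute $-t$ form an arbitrary matching
among the vertices not covered by the other cycles. Summing over this matching
first, and now writing $U$ for the set covered by the other cycles, we get
\be
\label{expand}
\fl\det[\la-X]=\sum_{U\subseteq V}p_{V\setminus U}(\la)
\sum_{\sigma\in{\cal S}(U)}Y_\sigma\ ,\qquad
Y_\sigma=\prod_{c\in\sigma}(-Y_c)\ .
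\ee

Next we multiply two such expansions and average. Up to sign, $Y_\sigma$ is a
product with one factor for each edge used by $\sigma$. This factor is
$X_{ii}$ for a fixed point, $X_{ij}X_{ji}-t$ for a two-cycle, and $X_{ij}$ for
a step $i\to j$ of a longer cycle. In each case it has mean zero and depends
only on the variables of its own edge. By independence,
$\langle Y_\sigma Y_{\sigma'}\rangle=0$ for $\sigma\in{\cal S}(U)$ and
$\sigma'\in{\cal S}(U')$ unless both use the same edges.

The connected components formed by the used edges are the cycles, with their
directions forgotten. So the same edges are used exactly when $U'=U$ and
$\sigma'$ arises from $\sigma$ by reversing any subset of its cycles of length
at least three. The signs in $Y_\sigma Y_{\sigma'}$ then cancel, and for fixed
$\sigma$ the sum of $\langle Y_\sigma Y_{\sigma'}\rangle$ over $\sigma'$
factorises over the cycles. By eq.\ (\ref{mom}), a cycle $c$ of length $\ell$
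gives
\be
\label{weights}
\begin{array}{ll}
\langle X_{ii}^2\rangle=s+t&\mbox{if }\ell=1\ ,\\[1mm]
\langle (X_{ij}X_{ji}-t)^2\rangle=s^2+t^2&\mbox{if }\ell=2\ ,\\[1mm]
\langle X_c^2\rangle+\langle X_cX_{c^{-1}}\rangle=s^\ell+t^\ell\qquad
&\mbox{if }\ell\geq3\ .
\end{array}
\ee
Therefore
\be
\label{cyclesum}
\fl\langle\det[\la-X]\det[\ga-X]\rangle=
\sum_{U\subseteq V}p_{V\setminus U}(\la)\,p_{V\setminus U}(\ga)
\sum_{\sigma\in{\cal S}(U)}\ \prod_{c\in\sigma}\big(s^{|c|}+t^{|c|}\big)\ .
\ee

Finally, multiplying out the last product amounts to marking each cycle with
$s$ or with $t$. A permutation marked in this way is the same thing as a
splitting $U=U_1\sqcup U_2$, together with one element of ${\cal S}(U_1)$ and
one of ${\cal S}(U_2)$. We have proved
\be
\label{main}
\fl\langle\det[\la-X]\det[\ga-X]\rangle=
\sum_{V=U_1\sqcup U_2\sqcup W}
s^{|U_1|}\,t^{|U_2|}\,\pi(U_1)\,\pi(U_2)\ p_W(\la)\,p_W(\ga)\ ,
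\ee
where the sum runs over ordered splittings of $V$ into three possibly empty
sets. It remains to count permutations and matchings in two graphs.

\section{The complete graph and the elliptic real Ginibre ensemble}
\label{ell}

Under the density (\ref{ellw}) the elements $S_{ij}$ with $i\leq j$ and
$A_{ij}$ with $i<j$ are independent centred Gaussians. Their variance is
$1+\tau$ on the diagonal and $(1+\tau)/2$ off it. Thus
$\langle J_{ii}^2\rangle=1+\tau$, and for $i\neq j$
\be
\fl\langle J_{ij}^2\rangle=\frac{1+\tau}{2}\,(1+v^2)=1\ ,\qquad
\langle J_{ij}J_{ji}\rangle=\frac{1+\tau}{2}\,(1-v^2)=\tau\ .
\ee
So $X=J$ satisfies our assumptions with $s=1$ and $t=\tau$, on the complete
graph with $N$ vertices and a loop at each of them.

All permutations are allowed, and hence $\pi(U)=|U|!$. A set of $k$ vertices
has $k!/(2^j\,j!\,(k-2j)!)$ matchings with $j$ edges, so its matching
polynomial is
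\be
\label{herm}
\fl h_k(\la)=\sum_{j=0}^{\lfloor k/2\rfloor}
\frac{k!\,(-\tau)^j}{2^j\,j!\,(k-2j)!}\ \la^{k-2j}
=\left(\frac{\tau}{2}\right)^{k/2}H_k\left(\frac{\la}{\sqrt{2\tau}}\right).
\ee
The second equality, for $\tau>0$, is the defining series of the Hermite
polynomial. There are $N!/(a!\,b!\,k!)$ splittings with $|U_1|=a$, $|U_2|=b$
and $|W|=k$. The factor $\pi(U_1)\pi(U_2)=a!\,b!$ cancels two of these
factorials, and eq.\ (\ref{main}) becomes
\be
\label{Fabk}
{\cal F}_N(\la,\ga;\tau)=N!\sum_{a+b+k=N}\tau^b\
\frac{h_k(\la)\,h_k(\ga)}{k!}\ .
\ee

At maximal asymmetry, $\tau=0$, only $b=0$ contributes and $h_k(\la)=\la^k$,
so that
\be
\label{Fmax}
{\cal F}_N(\la,\ga;0)=N!\sum_{k=0}^N\frac{(\la\ga)^k}{k!}\ .
\ee
For $0<\tau\leq1$ we insert eq.\ (\ref{herm}) and put $l=k+b$. This gives the
elliptic formula of \cite{APS},
\be
\label{Ffinal}
\fl{\cal F}_N(\la,\ga;\tau)=N!\sum_{l=0}^N\tau^l\sum_{k=0}^l\frac{1}{2^k\,k!}\,
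H_k\left(\frac{\la}{\sqrt{2\tau}}\right)
H_k\left(\frac{\ga}{\sqrt{2\tau}}\right).
\ee
As in \cite{APS}, the kernel is turned into a single sum by the classical
Christoffel--Darboux formula \cite[chapter V]{Szego},
\be
\fl(x-y)\sum_{k=0}^l\frac{H_k(x)H_k(y)}{2^k\,k!}
=\frac{H_{l+1}(x)H_l(y)-H_l(x)H_{l+1}(y)}{2^{l+1}\,l!}\ .
\ee
With $x=\la/\sqrt{2\tau}$ and $y=\ga/\sqrt{2\tau}$ it yields\footnote{The
preprint of \cite{APS} prints this kernel with $\la$ and $\ga$ interchanged on
the right, which changes the overall sign. The sign given here is the one
required by the definition (\ref{Fdef}), as ${\cal K}_0=\la-\ga$ shows.}
\be
\label{Kfinal}
\fl{\cal K}_N(\la,\ga;\tau)=N!\sum_{l=0}^N\frac{1}{l!}
\left(\frac{\tau}{2}\right)^{l+\frac12}
\left[H_{l+1}\left(\frac{\la}{\sqrt{2\tau}}\right)
H_l\left(\frac{\ga}{\sqrt{2\tau}}\right)-(\la\leftrightarrow\ga)\right].
\ee

\section{The complete bipartite graph and the chiral real Ginibre ensemble}
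\label{chi}

The matrix $M$ lives on the complete bipartite graph with $N$ left and $N+\nu$
right vertices, without loops. The edge joining the left vertex $i$ to the
right vertex $\alpha$ carries the pair $A_{i\alpha}\pm\mu B_{i\alpha}$. These
Gaussian pairs are centred and independent, so our assumptions hold for $X=M$
with
\be
s=\delta_+^2\ ,\qquad t=\delta_-^2\ ,\qquad
\delta_\pm^2=\frac{1\pm\mu^2}{n}\ .
\ee

An element of ${\cal S}(U)$ consists of a bijection from the left vertices of
$U$ to its right vertices, and a bijection back. Thus $\pi(U)=(a!)^2$ if $U$
has $a$ vertices on each side, and $\pi(U)=0$ if its sides differ in size. If
$U_1$ and $U_2$ have $a$ and $b$ vertices on each side, then $W$ has $k=N-a-b$
left and $k+\nu$ right vertices. A matching of size $j$ in $W$ is a choice of
$j$ vertices on each side and of a bijection between them, so $p_W$ equals
\be
\label{lag}
\fl q_k(\la)=\sum_{j=0}^k{k\choose j}{k+\nu\choose j}\,j!\,(-t)^j\,
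\la^{2k+\nu-2j}
=(-t)^k\,k!\ \la^\nu L_k^\nu\left(\frac{\la^2}{t}\right).
\ee
The second equality, for $t>0$, is the defining series
$L_k^\nu(x)=\sum_{r=0}^k{k+\nu\choose k-r}(-x)^r/r!$ with $r=k-j$. The number
of splittings with these sizes is
\be
\frac{N!}{a!\,b!\,k!}\cdot\frac{(N+\nu)!}{a!\,b!\,(k+\nu)!}\ .
\ee
Once more $\pi(U_1)\pi(U_2)=(a!\,b!)^2$ cancels the factorials of $a$ and $b$,
and eq.\ (\ref{main}) becomes
\be
\label{Fchabk}
{\cal F}^{ch}_N(\la,\ga;\mu)=N!\,(N+\nu)!\sum_{a+b+k=N}s^{2a}\,t^{2b}\
\frac{q_k(\la)\,q_k(\ga)}{k!\,(k+\nu)!}\ .
\ee
For $0\leq\mu<1$ we insert eq.\ (\ref{lag}) and put $l=k+b$, so that $a=N-l$.
This gives the chiral formula of \cite{APS},
\be
\label{Fchfinal}
\fl{\cal F}^{ch}_N(\la,\ga;\mu)=N!\,(N+\nu)!\,\delta_+^{4N}(\la\ga)^\nu
\sum_{l=0}^N\left(\frac{\delta_-}{\delta_+}\right)^{4l}
\sum_{k=0}^l\frac{k!}{(k+\nu)!}\,
L_k^\nu\Big(\frac{\la^2}{\delta_-^2}\Big)
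L_k^\nu\Big(\frac{\ga^2}{\delta_-^2}\Big).
\ee
The Christoffel--Darboux formula now reads \cite[chapter V]{Szego}
\be
\fl(x-y)\sum_{k=0}^l\frac{k!}{(k+\nu)!}\,L_k^\nu(x)L_k^\nu(y)
=\frac{(l+1)!}{(l+\nu)!}
\left[L_l^\nu(x)L_{l+1}^\nu(y)-L_{l+1}^\nu(x)L_l^\nu(y)\right],
\ee
and with $x=\la^2/\delta_-^2$ and $y=\ga^2/\delta_-^2$ we obtain
\bea
\fl{\cal K}^{ch}_N(\la,\ga;\mu)=N!\,(N+\nu)!\,\delta_+^{4N}\,\delta_-^2\,
(\la\ga)^\nu\nn\\
\times\sum_{l=0}^N\left(\frac{\delta_-}{\delta_+}\right)^{4l}
\frac{(l+1)!}{(l+\nu)!}
\left[L_l^\nu\Big(\frac{\la^2}{\delta_-^2}\Big)
L_{l+1}^\nu\Big(\frac{\ga^2}{\delta_-^2}\Big)-(\la\leftrightarrow\ga)\right].
\label{Kchfinal}
\eea

Maximal asymmetry needs no limit, because eq.\ (\ref{Fchabk}) holds at $\mu=1$
as it stands. There $s=2/n$, $t=0$ and $q_k(\la)=\la^{2k+\nu}$, whence
\be
\label{Fchmax}
\fl{\cal F}^{ch}_N(\la,\ga;1)=N!\,(N+\nu)!\left(\frac2n\right)^{2N}(\la\ga)^\nu
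\sum_{k=0}^N\frac{1}{k!\,(k+\nu)!}\left(\frac{n\la\ga}{2}\right)^{2k}.
\ee
The kernel is this polynomial times $\la^2-\ga^2$.\footnote{The preprint of
\cite{APS} writes the same expression as the limit of
$\delta_-^2{\cal K}_N^{ch}$. With the definition (\ref{Fchdef}) the factor
$\delta_-^2$ should be omitted.}

\section{Conclusions}\label{concs}

We have derived the averages and kernels of \cite{APS}, for even and odd $N$,
all $\nu\geq0$ and all $\tau,\mu\in[0,1]$, from the single identity
(\ref{main}). Its proof consists of the expansion (\ref{expand}), the three
averages (\ref{weights}) and the marking of cycles. Apart from Wick's rule for
four factors, the only result taken from elsewhere is the Christoffel--Darboux
formula, which serves just to rewrite the kernels.

The derivation also shows why the two answers have the same form. In either
double sum, $N-l$ measures the part of the graph covered by cycles marked $s$,
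$l-k$ the part covered by cycles marked $t$, and $k$ the part on which the two
determinants are averaged separately. No factorials of $N-l$ or $l-k$ appear,
because counting the permutations of a set cancels the factorials that come
from choosing it.

Neither orthogonal invariance nor the form of the Gaussian density was needed
for eq.\ (\ref{main}). All the formulae for ${\cal F}_N$ and
${\cal F}_N^{ch}$ therefore remain exact for any centred matrix elements that
are independent from edge to edge and have the moments (\ref{mom}). The link
between these averages and eigenvalue correlations is a separate matter. It
rests on the joint eigenvalue densities of the Gaussian ensembles, see
\cite{FN,APS2}, and has been neither used nor rederived here.

\end{document}
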